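\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\uG}{\underline{G}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Anomalous Hall angle and localization corrections in a ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the localization corrections to the anomalous Hall effect to
first order in the spin-orbit coupling. First, we use the Kubo formula to show
that the side-jump conductivity does receive a weak-localization correction,
contrary to the accepted result, and we identify the diagrams that were
missed. Next, we treat all mechanisms together with the nonlinear $\sigma$
model. In each spin channel the Hall and diagonal conductivities have the same
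relative one-loop correction, whatever the origin of the Hall effect. The Hall
angle first changes at two loops. We calculate this change and obtain
$\sigma_{xy}\propto\sigma_{xx}^{1+\epsilon+O(\epsilon^2)}$ near the Anderson
transition in $2+\epsilon$ dimensions.
\end{abstract}

\maketitle

A ferromagnetic metal shows a Hall voltage even in zero magnetic field,
because the spin-orbit coupling transmits the breaking of time reversal from
the spins to the orbital motion. The effect is usually divided into
skew-scattering \cite{Smit}, side-jump \cite{Berger} and intrinsic
\cite{Karplus} contributions. The first two are contained in the Pauli
Hamiltonian used by Cr\'epieux {\it et al.} \cite{Crepieux}. To first order in
the spin-orbit coupling, its spin-flip part drops out of the conductivity, and
each spin channel is described by ($\hbar=1$)
\begin{equation}\label{H}
 H=\frac{p^2}{2m}+V+\eta\,(\hat{\bf z}\times\bm\nabla V)\cdot\bp ,
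 \qquad
 {\bf v}=\frac{\bp}{m}+\eta\,\hat{\bf z}\times\bm\nabla V .
\end{equation}
Here $V$ is the random potential, $\hat{\bf z}$ is the direction of the
magnetization, and $\eta=\pm1/4m^2c^2$ for up and down spins. The exchange
energy is absorbed in the Fermi energy $\eps_F$ of the channel. The Kubo
formula reads
\begin{equation}\label{Kubo}
 \sigma^{I}_{ij}=\frac{e^2}{2\pi\Omega}
 \Tr\left\langle v_iG^+v_jG^-\right\rangle ,
\end{equation}
with $G^\pm=(\eps_F\pm i0-H)^{-1}$ and $\Omega$ the volume. The full Hall
conductivity $\sigma_{xy}$ also contains the St\v{r}eda term \cite{Streda}.
This term is a derivative of the average density, so it has no diffusion pole
and no localization correction. We consider one spin channel at a time, with
density $n$, density of states $\nu$, relaxation time $\tau$, mean free path
$\ell$ and diffusion constant $D$.

Weak localization changes the diagonal conductivity $\sigma_{xx}^0$ by
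\begin{equation}\label{P}
 \frac{\Delta\sigma_{xx}}{\sigma^0_{xx}}=-P,\qquad
 P=\frac1{\pi\nu}\int_\bq\frac1{Dq^2+1/\tau_\varphi},
\end{equation}
where $\int_\bq=\int d^dq/(2\pi)^d$ and $\tau_\varphi$ is the phase-breaking
time. The relative correction to the normal Hall conductivity is $-2P$
\cite{Fukuyama}. For the anomalous Hall conductivity, the accepted values are
$-P$ for skew-scattering \cite{Langenfeld,Dugaev,Muttalib,Meier} and zero for
the side-jump \cite{Crepieux,Dugaev,Meier} (see also
Refs.~\cite{Nagaosa,Li}). This difference has been used to separate the two
mechanisms in experiments \cite{Mitra}. We find instead that: (i) the relative
correction to the total anomalous Hall conductivity of a channel is $-P$, for
any mechanism and any short-range disorder; (ii) the Hall angle
$\Theta=\sigma_{xy}/\sigma_{xx}$ has a universal correction at the next order
in the loop expansion, given by Eqs.~(\ref{main}) and (\ref{RG}) below. These
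results concern noninteracting electrons and first order in the spin-orbit
coupling. They are derived within diagrammatic and replica perturbation
theory.

We begin with a case that can be worked out directly: a weak Gaussian
potential with $\langle V({\bf r})V({\bf r}')\rangle=\gamma\,
\delta({\bf r}-{\bf r}')$, so that $2\pi\nu\gamma\tau=1$. There is then no
third-order skew-scattering. The scattering amplitude is
\begin{equation}\label{U}
 U_{\bk\bk'}=V_{\bk-\bk'}\,(1+i\eta\,\bk\times\bk'),
\end{equation}
where $\bk\times\bk'$ stands for $k_xk_y'-k_yk_x'$, and the average Green's
functions are $\uG^\pm_\bk=(\eps_F-k^2/2m\pm i/2\tau)^{-1}$. In the terms of
Eq.~(\ref{Kubo}) that contain the anomalous velocity we may put $\eta=0$ in
$H$. Then $\bm\nabla V=i[\bp,H]$, and for each configuration
\begin{equation}\label{force}
 G^\pm\,\bm\nabla V\,G^\mp=i\,(\bp\,G^\mp-G^\pm\bp).
\end{equation}
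This is a form of the force argument of Nozi\`eres and Lewiner
\cite{Nozieres}. With $\nu k_F^2/d=mn$ it gives the side-jump conductivity of
Ref.~\cite{Crepieux},
\begin{equation}\label{SJ}
 \sigma^{SJ}_{xy}=-\frac{e^2\eta}{m\Omega}
 \Tr\left\langle(p_x^2+p_y^2)\,\delta(\eps_F-H)\right\rangle=-2e^2\eta n .
\end{equation}
Only one Green's function is left in this expression, so it has no Cooperon
pole. The cancellation found in Refs.~\cite{Crepieux,Dugaev} among the
diagrams with an anomalous velocity is therefore correct.

These diagrams, however, are not the only ones of their order. Take two normal
velocities and put the spin-orbit coupling on an impurity line. A self-energy
line or a Diffuson rung carries $U_{\bk\bk'}U_{\bk'\bk}$, which has no term
linear in $\eta$. A line in the particle-particle channel, at zero total
momentum, carries
\begin{equation}\label{rung}
 \langle U_{\bk\bk'}U_{-\bk,-\bk'}\rangle
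 =\gamma\,(1+2i\eta\,\bk\times\bk').
\end{equation}
The second term survives the angular integrations only if one velocity belongs
to the loop $\bk$ and the other to the loop $\bk'$. Any other position of this
line costs two powers of the Cooperon momentum, which remove the pole. Two
diagrams remain. They are the Hikami boxes \cite{Hikami} in which one impurity
line joins the two retarded, or the two advanced, Green's functions. In the
first, the velocities are $k_x/m$ and $-k_y'/m$, the line is (\ref{rung}), and
each loop contains $(\uG^+)^2\uG^-$. The second is its complex conjugate. The
Cooperon integrated over its momentum equals $P/2\tau^2$, so their sum is
\begin{equation}\label{box}
 \Delta\sigma_{xy}=-\frac{e^2}{2\pi}\,\frac{P}{2\tau^2}\,
 \frac{2i\eta\gamma}{m^2}\left(K^2-K^{*2}\right),\qquad
 K=\int_\bk k_x^2\,(\uG^+_\bk)^2\,\uG^-_\bk .
\end{equation}
If $k_x^2$ and the density of states are taken at the Fermi surface, $K$ is
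imaginary and Eq.~(\ref{box}) vanishes. This approximation is not sufficient,
because the side-jump Hall angle is itself of order
$\eta k_F^2/\eps_F\tau$. We use $\uG^+\uG^-=i\tau(\uG^+-\uG^-)$ and
$k_x(\uG^+)^2=m\,\partial\uG^+/\partial k_x$, and integrate by parts:
\begin{equation}\label{K}
 K=-i\tau m\int_\bk\uG^+_\bk-i\tau\int_\bk k_x^2\,\uG^+_\bk\uG^-_\bk
 \simeq-\pi\nu m\tau-2\pi i\,mn\tau^2 ,
\end{equation}
where the real and imaginary parts are each kept to leading order. Hence
$K^2-K^{*2}=8\pi^2i\,\nu m^2n\tau^3$ and
\begin{equation}\label{SJWL}
 \Delta\sigma_{xy}=2e^2\eta n\,P=-P\,\sigma^{SJ}_{xy}.
\end{equation}
The side-jump conductivity is thus reduced in the same proportion as
$\sigma_{xx}$. Equations (\ref{SJ}) and (\ref{SJWL}) sum the noncrossing
diagrams and their one-Cooperon corrections. These form a consistent class:
they are the leading term, and the singular part of the next term, in Wegner's
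expansion for a large number of orbitals \cite{WegnerN}.

For a single orbital, Ado {\it et al.} \cite{Ado} showed in the Dirac model
that the $X$ and $\Psi$ diagrams, which have two crossed lines, are of the
same order as the side-jump (see Ref.~\cite{Zhang} for Weyl metals). We need
their value for the Hamiltonian (\ref{H}). In both, the velocities have
momenta $\bk$ and $\bk'$ on the Fermi surface, at an angle $\vartheta$, and
are joined by a kernel $\gamma^2\eta\,(\bk\times\bk')f(\vartheta)$. In three
dimensions such a kernel contributes
\begin{equation}\label{kernel}
 \frac{e^2\eta\,k_F^4}{12\pi m^2}\;\overline{\sin^2\!\vartheta\,f(\vartheta)}
\end{equation}
to $\sigma_{xy}$, where the bar is the angular average.

In the $X$ diagram the internal lines are $\uG^+_{\bk_1}\uG^-_{\bk_2}$, with
$\bk_1+\bk_2=\bk+\bk'$. The four amplitudes (\ref{U}) give the factor
$i\eta(\bk-\bk')\times(\bk_1-\bk_2)$. The integral over $\bk_1$ is directed
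along $\bk+\bk'$, and for $\tau\to\infty$ we have
$(k_1^2-k_2^2)\uG^+_{\bk_1}\uG^-_{\bk_2}=2m(\uG^+_{\bk_1}-\uG^-_{\bk_2})$.
Therefore
\begin{equation}
 \int_{\bk_1}(\bk_1-\bk_2)\,\uG^+_{\bk_1}\uG^-_{\bk_2}
 =-4\pi i\nu m\frac{\bk+\bk'}{|\bk+\bk'|^2},\qquad
 f_X=\frac{4\pi\nu m}{k_F^2(1+\cos\vartheta)},
\end{equation}
and Eq.~(\ref{kernel}) gives $\sigma^X_{xy}=e^2\eta n$. In the $\Psi$ diagram
the internal lines are $\uG^+_{\bk-\bp}\uG^+_{\bk'-\bp}$ and the factor is
$-2i\eta(\bk-\bk')\times\bp$. By symmetry, $\bp$ may be replaced in this
factor by $(\bk+\bk')/2$. Adding the conjugate diagram and using
$\uG^+(r)=-me^{ik_Fr}/2\pi r$, we get
\begin{equation}
 f_\Psi=4\,{\rm Im}\!\int_\bp\uG^+_{\bk-\bp}\uG^+_{\bk'-\bp}
 =\frac{m^2}{\pi k_Fx}\ln\frac{1+x}{1-x},\qquad x=\sin\frac\vartheta2 .
\end{equation}
Since $\int_0^1x^2(1-x^2)\ln\frac{1+x}{1-x}\,dx=(1+8\ln2)/30$, we have
$\sigma^\Psi_{xy}=\frac2{15}(1+8\ln2)\,e^2\eta n$. The complete
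disorder-independent Hall conductivity of the three-dimensional model is
\begin{equation}\label{total}
 \sigma^0_{xy}=\sigma^{SJ}_{xy}+\sigma^X_{xy}+\sigma^\Psi_{xy}
 =\frac{13-16\ln2}{30}\,\sigma^{SJ}_{xy}\simeq0.064\,\sigma^{SJ}_{xy}.
\end{equation}
In two dimensions the prefactor in Eq.~(\ref{kernel}) is three times larger
and $f_\Psi=0$, so that $\sigma^X_{xy}=2e^2\eta n$ and the sum vanishes. This
agrees with the result of Ref.~\cite{Ado} for Dirac fermions of mass $M$,
$\sigma_{xy}\propto\eps M^3/(\eps^2+3M^2)^2$, whose slope is zero at the band
edge $\eps=M$.

To insert Cooperons in the crossed diagrams, and then in those of every other
mechanism, would be impractical. We turn instead to the nonlinear $\sigma$
model \cite{Wegner}, in which all processes on the scale $\ell$ enter through
a few constants. The channel may now have any local Hamiltonian
$H_0+\eta H_1$, with $H_0$ real and $H_1$ imaginary. It may have several
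orbitals, and $H_1$ may contain a periodic part as well as a random part, so
the intrinsic mechanism is included. We assume that the motion is diffusive
and that the disorder has short-range correlations. We also assume that the
ensemble is invariant under translations, inversion and fourfold rotations
about $\hat{\bf z}$. A uniform magnetic field is not a perturbation of this
kind, since its vector potential is unbounded, so what follows does not
conflict with Ref.~\cite{Fukuyama}.

We use bosonic replicas with $N\to0$ real components in each of the retarded
and advanced sectors. The slow field is
\begin{equation}\label{Q}
 Q=\begin{pmatrix}a&X\\-X^T&-b\end{pmatrix},\qquad
 a=\sqrt{1+XX^T},\qquad b=\sqrt{1+X^TX},
\end{equation}
where $X$ is a real $N\times N$ matrix. We write $\Lambda$ for $Q$ at $X=0$,
$\Tr$ for the full trace and $\tr$ for the trace of a block. The imaginary
unit acts in each sector as a real matrix $J$, with $J^T=-J$ and $J^2=-1$.
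Diffusons are the part of $X$ that commutes with $J$, and Cooperons the part
that anticommutes with it. Equation (\ref{Kubo}) is generated by a constant
gauge field that mixes the two sectors \cite{Pruisken}:
\begin{equation}
 \nabla_iQ=\partial_iQ+[A_i,Q],\qquad
 A_i=-\frac12\begin{pmatrix}0&B_i\\B_i^T&0\end{pmatrix},\qquad [B_i,J]=0 .
\end{equation}
In terms of the blocks,
\begin{equation}\label{cov}
 \nabla X=\partial X+\tfrac12(aB+Bb),\quad
 \nabla a=\partial a+\tfrac12(BX^T+XB^T),\quad
 \nabla b=\partial b+\tfrac12(B^TX+X^TB).
\end{equation}
At $\eta=0$, after rescaling $z$ if necessary, the action is the standard one,
\begin{equation}\label{S0}
 S_0=\frac1{2t}\int d^dr\,\tr\left[\nabla_iX\nabla_iX^T
 -\tfrac12(\nabla_ia)^2-\tfrac12(\nabla_ib)^2+s\,(a+b)\right],
\end{equation}
with $t=2/\pi\nu D$. The infrared cutoff is $s=1/D\tau_\varphi$, or
$s=-i\omega/D$ at frequency $\omega$.

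The perturbation $H_1$ enters the replicated action multiplied by $J$. To
first order in $\eta$ it therefore adds gauge-invariant local terms that
contain $J$ once, and these can be listed. The operation
$Y\to\Lambda Y^T\Lambda$ preserves traces, reverses products, leaves $Q$ and
its covariant derivatives unchanged, and changes the sign of $J$. It follows
that
\begin{equation}
 \Tr JQ=\Tr J\nabla_iQ=\Tr J\nabla_i\nabla_jQ=\Tr JQ(\nabla_i\nabla_jQ)Q=0,
\end{equation}
and that $\Tr J\nabla_iQ\nabla_jQ$ and $\Tr JQ\nabla_iQ\nabla_jQ$ are
antisymmetric in $i,j$. Recall also that $Q^2=1$ and that $Q$ anticommutes
with $\nabla_iQ$. The only term with one derivative is then
$\Tr JQ\nabla_iQ$, which inversion forbids. Products of traces give nothing at
this order, since $\Tr Q=\Tr Q\nabla_iQ=0$. Finally,
\begin{equation}
 \partial_i\Tr JQ\nabla_jQ=\Tr J\nabla_iQ\nabla_jQ+\Tr JQ\nabla_i\nabla_jQ,
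 \qquad [\nabla_x,\nabla_y]Q=[F,Q],
\end{equation}
where $F=[A_x,A_y]$. Up to derivatives of $\Tr JQ\nabla_jQ$, the terms with
two derivatives are thus $\Tr JF$, $\Tr JQFQ$, $\Tr JFQ$ and
\begin{equation}\label{SH}
 S_H=-\frac{i\Theta_0}{4t}\int d^dr\,\Tr JQ\,[\nabla_xQ,\nabla_yQ] .
\end{equation}
The first three are already quadratic in $B$, so only their averages matter,
and none of them gives a localization correction. The two blocks of $F$ make
opposite contributions to $\Tr JF$. The same holds for
$\langle\Tr JQFQ\rangle$, because $S_0$ at $B=0$ is invariant under
$O(N)\times O(N)$ and under $X\to X^T$. The average of $\Tr JFQ$ is constant,
because $\langle Q\rangle=\Lambda$ for $N\to0$.

All localization corrections to $\sigma_{xy}$ thus come from the single term
(\ref{SH}). It has the form of Pruisken's term \cite{Pruisken}, but it is not
topological when Cooperons are present. Its analogue for the spin Hall effect
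was derived in Ref.~\cite{Virtanen}, and the renormalization of operators of
this type was studied for the normal Hall effect in Ref.~\cite{Wang}.
Multiplying out the blocks gives $S_H=(i\Theta_0/4t)\int d^dr\,(W-W')$, where
\begin{align}
 W&=\epsilon_{ij}\tr J\left[a\nabla_iX\nabla_jX^T-a\nabla_ia\nabla_ja
 +X\nabla_iX^T\nabla_ja-X\nabla_ib\nabla_jX^T\right]\label{W}\\
 &=\epsilon_{ij}\tr J\left[\nabla_iX\nabla_jX^T
 -\tfrac14\nabla_iX\,X^TX\nabla_jX^T
 +\tfrac14X\nabla_iX^T\nabla_jX\,X^T
 -\tfrac12X\nabla_iX^T\,X\nabla_jX^T+\dots\right].\label{W4}
\end{align}
Here $\epsilon_{xy}=-\epsilon_{yx}=1$, a derivative acts only on the factor
next to it, and $W'$ follows from $W$ by $X\to X^T$, $B\to B^T$. Since $B$
commutes with $J$, the terms $W$ and $-W'$ contribute equally below. We
therefore use $S_H=(i\Theta_0/2t)\int d^dr\,W$.

To identify $\Theta_0$, we set $B=0$ and let $\eta$, and hence $\Theta_0$,
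vary slowly in space. A Diffuson $X$ is a complex matrix $Z$, with
$X^T\to Z^\dagger$, $J\to i$ and $\tr\to2\,{\rm Re}\tr$. The total derivatives
dropped above do not affect it, because the quadratic part of
$\Tr JQ\partial_jQ$ is $-\tr J(X\partial_jX^T+X^T\partial_jX)$, which is zero
when $[X,J]=0$. Its quadratic action is
\begin{equation}
 \frac1t\int d^dr\,\tr\left[\partial_iZ^\dagger
 \big(\delta_{ij}+\Theta_0({\bf r})\epsilon_{ij}\big)\partial_jZ
 +sZ^\dagger Z\right].
\end{equation}
This must reproduce the diffusion equation
$e^2\nu\,\partial\mu/\partial t=\partial_i(\sigma^0_{ij}\partial_j\mu)$ for the
local chemical potential. By the Einstein relation, $\sigma^0_{ij}$ in this
equation is the full transport conductivity; magnetization currents have no
divergence and do not enter. The comparison fixes the gradient of $\Theta_0$.
Since $\Theta_0$ and $\sigma_{xy}^0$ both vanish at $\eta=0$,
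\begin{equation}\label{Theta0}
 \Theta_0=\sigma^0_{xy}/\sigma^0_{xx},
\end{equation}
where $\sigma^0_{xy}$ is the sum of all mechanisms, St\v{r}eda term included.

It remains to integrate over $X$. The part of the effective action per unit
volume that is quadratic in $B$ has the form
\begin{equation}
 \frac1{2t}\left[f_{xx}\tr B_iB_i^T+i\Theta_0f_{xy}\,\beta\right],\qquad
 \beta=\epsilon_{ij}\tr JB_iB_j^T ,
\end{equation}
with $f_{xx}=f_{xy}=1$ at tree level. The terms we have set aside have no loop
corrections, so Eq.~(\ref{Theta0}) gives $\sigma_{xx}=f_{xx}\sigma^0_{xx}$ and
$\sigma_{xy}=f_{xy}\sigma^0_{xy}$. We calculate both factors to two loops in
dimensional regularization, where the Jacobian of (\ref{Q}) drops out. Each
element of $X$ has the propagator $t/(q^2+s)$. At coinciding points the
contraction rules are
\begin{equation}\label{Wick}
 \langle XMX\rangle_0=gM^T,\qquad \langle XMX^T\rangle_0=g\tr M,\qquad
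 g=\int_\bq\frac t{q^2+s}=2P,
\end{equation}
with $\tr1=N\to0$. The quartic part of the bracket in Eq.~(\ref{S0}) is
$-\frac18[\partial(XX^T)]^2-\frac18[\partial(X^TX)]^2-\frac s4(XX^T)^2$. One
contraction turns it into $-\frac g2\,\partial X\partial X^T$, plus a mass
term proportional to $\int_\bq1=0$. The variance of an element of $X$ is
therefore
\begin{equation}\label{gt}
 \tilde g=\int_\bq\frac t{(1-g/2)q^2+s}=g+\frac d4\,g^2+O(t^3).
\end{equation}

We first average the terms of the action that are quadratic in $B$. Inserting
Eq.~(\ref{cov}) in Eqs.~(\ref{S0}) and (\ref{W}) and using $aX=Xb$, we find
that the two integrands are exactly
\begin{align}
 L^{BB}&=\tfrac12\tr\left[B_iB_i^T+aB_ibB_i^T-XB_i^TXB_i^T\right],\label{LBB}\\
 W^{BB}&=\tfrac14\epsilon_{ij}\tr J\left[2aB_iB_j^T+B_ibB_j^T+aB_ibB_j^Ta
 -2XB_i^TXB_j^Ta+XB_i^TaB_jX^T\right].\label{WBB}
\end{align}
To order $t^2$, the rules (\ref{Wick}) give
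$\langle a\rangle=\langle b\rangle=1$ and
\begin{gather}
 \langle XB_i^TX\rangle=\tilde gB_i,\qquad
 \langle aB_ib\rangle=(1+\tfrac12g^2)B_i,\qquad
 \langle aB_ibB_j^Ta\rangle=(1+g^2)B_iB_j^T,\nonumber\\
 \langle XB_i^TXB_j^Ta\rangle=\tilde gB_iB_j^T
 +\tfrac12g^2\left(B_jB_i^T+\tr B_i^TB_j\right),\\
 \langle XB_i^TaB_jX^T\rangle=\tilde g\tr B_i^TB_j
 +\tfrac12g^2\left(B_iB_j^T+B_jB_i^T\right).\nonumber
\end{gather}
Terms symmetric in $i,j$ drop out of $W^{BB}$, and we obtain
\begin{equation}\label{contact}
 \langle L^{BB}\rangle=\left(1-\frac{\tilde g}2+\frac{g^2}4\right)\tr B_iB_i^T,
 \qquad
 \langle W^{BB}\rangle=\left(1-\frac{\tilde g}2+\frac{g^2}2\right)\beta .
\end{equation}

We next consider the terms linear in $B$. Their parts linear in $X$ are total
derivatives. From Eqs.~(\ref{S0}) and (\ref{W4}), their cubic parts are, up to
a total derivative,
\begin{equation}\label{cubic}
 L^B=-\tr B_k^TX\partial_kX^TX,\qquad
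 W^B=\epsilon_{ij}\tr B_i^T\left[\partial_jX\,X^TJX
 +\tfrac12JX\partial_jX^TX\right].
\end{equation}
At two loops, two such vertices are joined by three lines. Number the fields
of the first vertex from left to right, with momenta $\bq_1+\bq_2+\bq_3=0$,
and take $L^B$ as the second vertex. Three of the six pairings contain a
closed index loop, equal to $N$ or $\tr J$, and vanish. In the other three,
the fields $(1,2,3)$ are joined to $(3',2',1')$, $(2',3',1')$ and
$(3',1',2')$. The derivative in $L^B$ then gives the momenta $\bq_2$, $\bq_1$
and $\bq_3$, respectively.

If the first vertex is $L^B$ or the second term of $W^B$, the three pairings
have the same matrix factor and their sum is zero. For the first term of $W^B$
the factor is $\tr B_i^TJB_k$ in the first two pairings. In the third, $J$ is
transposed and the sign is reversed. The momentum integral is then
\begin{equation}
 t^3\int_{\bq_1}\int_{\bq_2}
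 \frac{q_{1j}\,(q_1+q_2-q_3)_k}{(q_1^2+s)(q_2^2+s)(q_3^2+s)}
 =\frac{4t}{d}\,\delta_{jk}\,(P^2-R),\qquad
 R=\frac{t^2}4\int_{\bq_1}\int_{\bq_2}
 \frac{s}{(q_1^2+s)(q_2^2+s)(q_3^2+s)},
\end{equation}
where we used the symmetry $\bq_2\leftrightarrow\bq_3$ and wrote
$q_1^2=(q_1^2+s)-s$. Since $\epsilon_{ij}\tr B_i^TJB_j=-\beta$, the
contribution to $f_{xy}$ is
\begin{equation}\label{sunset}
 -\frac1{2t\beta}\int d^dr\,\langle W^B({\bf r})L^B(0)\rangle
 =-\frac2d\,(P^2-R).
\end{equation}
Nothing else contributes at this order. Indeed, at $B=0$ the quadratic part of
$S_H$ is a total derivative. The correlation of its quartic part with $L^{BB}$
vanishes by reflection symmetry, and its correlation with two vertices $L^B$
has three loops.

Collecting Eqs.~(\ref{gt}), (\ref{contact}) and (\ref{sunset}), we arrive at
our main result:
\begin{equation}\label{main}
 \frac{\sigma_{xx}}{\sigma^0_{xx}}=1-P+\frac{2-d}2P^2+O(t^3),\qquad
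 \frac{\sigma_{xy}}{\sigma^0_{xy}}=\frac{\sigma_{xx}}{\sigma^0_{xx}}
 +\frac{d-2}d\,P^2+\frac2d\,R+O(t^3).
\end{equation}
At one loop it reads
\begin{equation}\label{law}
 \frac{\Delta\sigma_{xy}}{\sigma^0_{xy}}
 =\frac{\Delta\sigma_{xx}}{\sigma^0_{xx}}=-P ,
\end{equation}
whatever the composition of $\sigma^0_{xy}$. In both Eqs.~(\ref{LBB}) and
(\ref{WBB}) this term comes from $\langle XB^TX\rangle$, to which Diffusons do
not contribute since $\langle ZB^\dagger Z\rangle=0$. Equation (\ref{law})
therefore remains true when a small spin-orbit relaxation rate $1/\tau_{so}$,
of order $\eta^2$, is added to $1/\tau_\varphi$ in the Cooperon.

Equation (\ref{law}) reproduces the known result for skew-scattering
\cite{Dugaev,Meier} and the independent calculation (\ref{SJWL}). An intrinsic
term can be tested as well. In the model (\ref{H}), couple the electric field
to ${\bf r}+\eta\,\bp\times\hat{\bf z}$ instead of ${\bf r}$, as for a band
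with Berry curvature \cite{Nozieres}. This doubles the anomalous velocity, and
hence the term (\ref{SJ}). The new coordinates have the commutator $-2i\eta$,
which adds an intrinsic term $2e^2\eta n=-\sigma_{xy}^{SJ}$. The total Hall
conductivity is unchanged and, by Eq.~(\ref{force}), so is the correction
(\ref{SJWL}). The correction thus follows the total, as Eq.~(\ref{law})
requires.

The two-loop terms of Eq.~(\ref{main}) give the first change of the Hall
angle. Let $d=2+\epsilon$ and $L=s^{-1/2}$, and introduce the dimensionless
resistance $u=e^2/(2\pi^2\sigma_{xx}L^\epsilon)$. To leading order in $u$ and
$\epsilon$ we have $P=-u/\epsilon$, while $R/u^2$ is a finite constant. Thus
\begin{equation}\label{pole}
 \frac\Theta{\Theta_0}=1+u^2\left[\frac1{2\epsilon}+O(1)\right].
\end{equation}
The double pole has cancelled between the separate contributions
(\ref{contact}) and (\ref{sunset}). Renormalizability requires this when the
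one-loop term is absent, which checks both calculations. Since
$u^2\propto L^{-2\epsilon}$ at this order, the simple pole gives the second of
the scaling equations
\begin{equation}\label{RG}
 \frac{du}{d\ln L}=-\epsilon u+u^2+O(u^3),\qquad
 \frac{d\ln\Theta}{d\ln L}=-u^2+O(u^3),
\end{equation}
the first being the usual one. In two dimensions their solution is
\begin{equation}\label{2D}
 \Theta(L)=\Theta(\ell)\left[1-u(L)+u(\ell)+O(u^2)\right].
\end{equation}
The Hall angle is therefore free of all leading logarithms. It stays nearly
constant as long as $u\ll1$, even when localization reduces $\sigma_{xx}$ by a
large factor.

For $\epsilon>0$ the Anderson transition is at $u^*=\epsilon+O(\epsilon^2)$.
On the metallic side the flow remains near $u^*$ up to the correlation length
$\xi$, beyond which $u$ decays and $\Theta$ saturates. Hence
$\sigma_{xx}\propto\xi^{-\epsilon}$ and
$\Theta\propto\xi^{-\epsilon^2+O(\epsilon^3)}$, that is,
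\begin{equation}\label{exponent}
 \sigma_{xy}\propto\sigma_{xx}^{\,\alpha},\qquad
 \alpha=1+\epsilon+O(\epsilon^2).
\end{equation}
Equations (\ref{RG})--(\ref{exponent}) describe the part of $\sigma_{xy}$ that
is linear in $\eta$. At fixed $\eta$ they apply on scales shorter than the
length at which spin-orbit scattering cuts off the Cooperon. The first order
in $\epsilon$ does not provide a reliable value of $\alpha$ in three
dimensions.

We finally add the two spin channels. For a film magnetized along its normal,
with a thickness $w$ such that $\ell\ll w\ll L$, Eq.~(\ref{law}) gives the
correction to the Hall conductance per square
\begin{equation}\label{film}
 w\,\Delta\sigma_{xy}=-\frac{e^2}{2\pi^2}
 \left(\Theta_\uparrow\ln\frac{L_\uparrow}w
 +\Theta_\downarrow\ln\frac{L_\downarrow}w\right).
\end{equation}
For the Gaussian model, Eq.~(\ref{total}) gives
$\Theta_{\uparrow(\downarrow)}=\mp(13-16\ln2)\,|\eta|m/
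15\tau_{\uparrow(\downarrow)}$. The logarithm is then present, since
$\tau_\uparrow\ne\tau_\downarrow$, whereas Refs.~\cite{Crepieux,Dugaev}
predict none. In general, if $L_\uparrow$ and $L_\downarrow$ follow the same
power of the temperature, the logarithmic parts of
$\rho_H\simeq\sigma_{xy}/\sigma_{xx}^2$ and $\rho_{xx}$ are related by
\begin{equation}\label{rho}
 \frac{\Delta\rho_H}{\rho_H}=
 \left(2-\frac{\Theta_\uparrow+\Theta_\downarrow}{2\Theta_{\rm tot}}\right)
 \frac{\Delta\rho_{xx}}{\rho_{xx}},
\end{equation}
where $\Theta_{\rm tot}$ is the Hall angle of the film. When only one channel
is occupied, the bracket is replaced by 1. This coefficient measures how the
Hall effect is shared between the spins. It does not measure the fraction due
to skew-scattering, as was assumed in Ref.~\cite{Mitra}. Likewise, a dominant
side-jump \cite{Dugaev} is not enough to explain the absence of a logarithm in
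$\sigma_{xy}$ in amorphous iron films \cite{Bergmann}. Within the present
theory, that absence requires either a suppressed Cooperon, as proposed in
Ref.~\cite{Langenfeld}, or $\Theta_\uparrow\simeq-\Theta_\downarrow$.

In conclusion, weak localization does not distinguish between the mechanisms
of the anomalous Hall effect. To first order in the spin-orbit coupling, it
multiplies the whole conductivity tensor of a spin channel by a single factor.
The side-jump seemed to be an exception because its correction comes from
diagrams that contain no anomalous velocity. The Hall angle decreases only at
two loops, at a universal rate, which fixes the critical exponent of the
anomalous Hall conductivity to first order in $\epsilon$.

\end{document}
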